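# The exact phase portrait of the kissing polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the orthogonal polynomials for the weight $e^{-nsx}$ on $[-1,1]$, $s\in\mathbb C$. We find an explicit closed set of parameters $s$ on which the $n$-th polynomial exists for every $n\ge1$. Outside this set, the parameters at which existence fails have a positive limiting density, which we compute. The resulting phase portrait has five regions. It corrects and strengthens the three-region portrait of Barhoumi, Celsus and Deaño. We also obtain the free energy in the whole plane, and asymptotics of the recurrence coefficients that are uniform on the closed central region.

## 1. Introduction

Let $w(x)=e^{-tx}$ with $t\in\mathbb C$, and put
$$D_n(t)=\det\Big(\int_{-1}^1x^{j+k}w\,dx\Big)_{j,k=0}^{n-1},\qquad D_0=1 .$$
The monic orthogonal ("kissing") polynomial $p_n$ exists and is unique exactly when $D_n(t)\ne0$. The numbers $h_n=\int p_n^2w$ and the coefficients in $xp_n=p_{n+1}+\alpha_np_n+\beta_np_{n-1}$ are the meromorphic functions
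$$h_n=D_{n+1}/D_n,\qquad \alpha_n=-h_n'/h_n,\qquad \beta_n=h_n/h_{n-1}=(\log D_n)''. \tag{1}$$
Primes denote $t$-derivatives. The regime of interest is $t=ns$.

### Previous results

For imaginary $s$, large degree asymptotics are due to Deaño [7] and Celsus and Silva [6], and to Barhoumi [1] for Jacobi-type weights. Celsus, Deaño, Huybrechs and Iserles [5] proved that $p_{2n}$ exists for all imaginary $t$. They also described the large complex zeros of $D_n$ for fixed $n$.

For complex $s$, the best results I know are those of Barhoumi, Celsus and Deaño [2]. They found an eye-shaped domain $\mathfrak G_0$ with corners $\pm2$. For fixed $s\in\mathfrak G_0$ they proved existence for *sufficiently large* $n$, with $\alpha_n$ and $\beta_n-\frac14$ of size $O(n^{-2})$. They treated the boundary by two separate double scaling limits.

The phase portrait in [2, Theorems 2.1 and 2.3] also asserts that the real rays $|s|>2$ are breaking curves, and that all other points outside $\overline{\mathfrak G_0}$ have genus one. We show that this part is incorrect. Each ray lies inside a further open region of genus zero.

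### The regions

Let $Y_0=1.199\ldots$ solve $Y=\coth Y$. For $0\le Y\le Y_0$ put
$$a=\sqrt{Y\coth Y-Y^2},\qquad b=\sqrt{Y^2-Y\tanh Y}.$$
Let $\mathcal K$ be the closed region bounded by the arcs $\pm a\pm ib$ (Kapteyn's domain). Since $a$ decreases and $b$ increases, $\mathcal K$ is star-shaped about $0$. Also
$$a^2+b^2=2Y/\sinh 2Y\in[0.43,1].$$

Define the following sets.

- $\mathcal G=2\mathcal K$. This is $\overline{\mathfrak G_0}$.
- $\mathcal L$ is the closed region to the right of the curve $1+Y\coth Y\pm i\sqrt{\sinh^2Y-Y^2}$, $Y\ge0$.
- $\mathcal Z=\mathcal G\cup\mathcal L\cup(-\mathcal L)$ and $\mathcal O=\mathbb C\setminus\mathcal Z$.

The set $\mathcal O$ has two components $\mathcal O^\pm$, one in each of the upper and lower half-planes. With $\operatorname{Re}\xi>0$, put
$$\chi_0(s)=\operatorname{Re}(\xi-\tanh\xi)\ \text{ for } s=\frac2{\cosh\xi},\qquad \chi_1(s)=\operatorname{Re}(\sinh\xi-\xi)\ \text{ for } s=1+\cosh\xi .$$
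Writing $\xi=Y+i\vartheta$ and eliminating $\vartheta$ shows that, off the real axis, $\{\chi_0=0\}=\partial\mathcal G$ and $\{\chi_1=0\}=\partial\mathcal L$. Moreover $\mathcal L=\{\chi_1\ge0\}\cup\{2\}$.

For $s\ne0$ and $E\in\mathbb C$, consider the curve
$$y^2=F(z)=(z^2-1)\Big(z^2-1-\frac{4(z-E)}s\Big).$$
Call $(s,E)$ *regular* if $F$ has simple roots, that is, if $E\notin\{1,-1,\frac1s+\frac s4\}$. For a cycle $\gamma$ put
$$\omega_\gamma=\oint_\gamma\frac{dz}y,\qquad \mathcal J_\gamma=\frac s2\oint_\gamma\frac{y\,dz}{z^2-1}.$$
The $\omega_\gamma$ form a lattice $\Lambda(s,E)$. The second differential has poles only over $z=\infty$, with residues $\pm1$, so $\operatorname{Re}\mathcal J_\gamma$ depends only on the homology class of $\gamma$. A regular pair is *Boutroux* if $\operatorname{Re}\mathcal J_\gamma=0$ for all $\gamma$.

### New results

**Theorem 1 (exact phase portrait).**

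(a) $D_n(ns)\ne0$ for every $n\ge1$ and every $s\in\mathcal Z$.

(b) For each $s\in\mathcal O$ there is exactly one $E_*(s)$ such that $(s,E_*(s))$ is Boutroux. Set $E_*=\frac1s+\frac s4$ on $\mathcal G$ and $E_*=\pm1$ on $\pm\mathcal L$. Then $E_*-\frac1s$ is locally Lipschitz on $\mathbb C$.

(c) Let $\Lambda_s=\Lambda(s,E_*(s))$. The zeros of $D_n$ are simple, and
$$\frac1{n^2}\sum_{D_n(ns)=0}\delta_s\ \longrightarrow\ \frac{\mathbf 1_{\mathcal O}(s)}{\operatorname{Area}(\mathbb C/\Lambda_s)}\,d^2s\qquad\text{vaguely on }\mathbb C .$$
In particular (a) is sharp: every disc in $\mathcal O$ contains at least $cn^2$ zeros for large $n$, with $c>0$ depending on the disc.

(d) The functions $\Phi_n=n^{-2}\log|D_n(ns)/D_n(0)|$ converge in $L^1_{\rm loc}(\mathbb C)$ to the real function $\Phi$ with $\Phi(0)=0$ and $2\partial_s\Phi=E_*-\frac1s$. Thus $\Phi=\operatorname{Re}(s^2)/8$ on $\mathcal G$, and $\Phi=\pm\operatorname{Re}s-\log|s/2|-\frac32$ on $\pm\mathcal L$.

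(e) If $s_n\to s\in\mathcal O$, there are $\zeta_n\in\mathbb C$ such that the spherical distance between
$$\beta_n(ns_n+\zeta)\qquad\text{and}\qquad \frac1{s^2}+\frac13-\frac{2E_*(s)}{3s}-\wp(\zeta-\zeta_n;\Lambda_s)$$
tends to $0$, locally uniformly in $\zeta$. No degrees $n$ are excluded.

In the central region we can allow Jacobi factors.

**Theorem 2.** Let $w=(1-x)^A(1+x)^Be^{-tx}$ with $A,B\in[-\frac12,\frac12]$. Let $n\ge1$, $N=2n+A+B$ and $t\in N\mathcal K$. Then $D_k(t)\neq0$ for all $k\ge n$. Put
$$W_m(t)=\frac1\pi\int_0^\pi\sin(m\theta-t\sin\theta-\pi A)\,d\theta .$$
With an absolute constant $C$,
$$|\alpha_n-W_{N+1}'|+\big|\beta_n-\tfrac14-\tfrac12W_N'\big|\le\frac CN\min\Big(N^{1/3},\,\big|1-t^2/N^2\big|^{-1/2}\Big),$$
$$|\alpha_n|+|\beta_n-\tfrac14|\le CN^{-1/2}.$$

**Theorem 3.** Let $w=e^{-tx}$, $t=ns$ and $s\in\mathcal L\setminus\{2\}$. Then
$$D_n(t)=\Big(\prod_{j=0}^{n-1}j!^2\Big)\,t^{-n^2}e^{nt}\prod_{j=1}^n(1-\mu_j^2),\qquad |\mu_j|<e^{-n\chi_1(s)}\le1 .$$
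On each compact subset of the interior of $\mathcal L$, for some $c>0$,
$$\alpha_n(ns)=-1+\frac{2n+1}{ns}+O(e^{-cn}),\qquad \beta_n(ns)=\frac1{s^2}+O(e^{-cn}).$$

Up to the error terms, these are Laguerre recurrence coefficients. So there is no oscillation inside $\pm\mathcal L$ and no transition on the real rays. The continuation argument in [2, §4.3.2] does not exclude that a soft endpoint runs into $\pm1$. By Theorem 1(b), this happens on the boundaries of $\pm\mathcal L$.

We do not determine the shifts $\zeta_n$ in Theorem 1(e). At fixed interior points of $\mathcal G$, the expansions in [2] are finer than Theorem 2. The gain in Theorem 2 is that it covers all degrees and the whole closed region, corners included.

**Methods and credit.** Section 2 uses a Wiener–Hopf reduction in the spirit of Geronimo–Case and Borodin–Okounkov, followed by a positivity estimate. Section 3 adapts Bertola's operator norm idea [4]. Sections 4–6 make Boutroux–Whitham averaging rigorous by means of normal families, as in Steinmetz's rescaling approach to Painlevé transcendents.

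Near $s=2$, the sets $\mathcal G$ and $\mathcal L$ are tangent to opposite sectors of opening $2\pi/3$. Theorem 1(a) is thus a finite-$n$ counterpart of the pole-free sectors of the Hastings–McLeod function [4, 8].

## 2. Proof of Theorem 2

In this section $c$, $C$ and all implied constants are absolute. Note that $N\ge1$ when $n\ge1$.

### 2.1 Reduction to a Hankel operator

For $|\theta|<\pi$ put $\varepsilon=\operatorname{sgn}\theta$ and
$$\phi(\theta)=-i\varepsilon e^{-i\pi\varepsilon A}e^{i(N+1)\theta-it\sin\theta}.$$
Then
$$W_{N+1+k}=\frac1{2\pi}\int_{-\pi}^\pi\phi(\theta)e^{ik\theta}\,d\theta\qquad(k\in\mathbb Z).\tag{2}$$
Since $\phi$ is bounded, the symmetric matrix $H_n=(W_{N+1+j+k})_{j,k\ge0}$ is bounded on $\ell^2$. We identify $f\in\ell^2$ with $f(z)=\sum f_kz^k$ and write $\mathbf e=(1,0,0,\dots)^T$.

**Lemma 4.** Let $n\ge0$. Let $p\ne0$ be a polynomial of degree at most $n$, with $x^n$-coefficient $\kappa$, such that $\int px^kw=0$ for $0\le k<n$. Then there is $f\in\ell^2\setminus\{0\}$ with
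$$(I+H_n)f=\kappa\mathbf e,\qquad f_0=\frac{2^N}\pi\int px^nw .$$

*Proof.* For $|z|<1$ define
$$S(z)=(1-z)^A(1+z)^Be^{-tz/2},\qquad \mathcal C(z)=\frac1{2\pi i}\int_{-1}^1\frac{p(x)w(x)\,dx}{x-\frac12(z+z^{-1})},$$
$$f(z)=-i\,2^{n+A+B}\sqrt{1-z^2}\;z^{-n-1}\,\mathcal C(z)/S(z).$$
By orthogonality, $f$ is holomorphic at $0$ with the stated value.

Near $z=1$ we have $\mathcal C=O(1+|1-z|^{2A})$ if $A\neq0$, and $\mathcal C$ is at most logarithmic if $A=0$. The analogous bounds hold at $-1$. Since $|A|,|B|\le\frac12$, the function $f$ is bounded.

For $z=e^{i\theta}$, Plemelj's formula gives $\mathcal C(1/z)-\mathcal C(z)=\varepsilon\,(pw)(\cos\theta)$. In particular $f\ne0$. We also have
$$w(\cos\theta)=2^{-A-B}S(z)S(1/z),\qquad \sqrt{1-z^{-2}}=i\varepsilon z^{-1}\sqrt{1-z^2},$$
$$S(z)/S(1/z)=e^{-i\pi\varepsilon A}e^{i(A+B)\theta-it\sin\theta}.$$
Combining these identities,
$$f(1/z)+\phi(\theta)f(z)=(2z)^n\,p\Big(\frac{z+z^{-1}}2\Big)\sqrt{1-z^2}\,S(z).$$
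The right side is bounded and holomorphic in the disc, with value $\kappa$ at $0$. Comparing the Fourier coefficients of $z^{-j}$, $j\ge0$, proves the lemma. ∎

### 2.2 Positivity

**Proposition 5.** If $n\ge1$ and $t\in N\mathcal K$, then
$$\operatorname{Re}\langle(I+H_n)f,f\rangle\ge\tfrac13\|f\|^2\qquad(f\in\ell^2).$$

*Proof.* We may take $f$ finitely supported with $\|f\|=1$, so that $|f(z)|^2\le(1-|z|^2)^{-1}$. The left side is harmonic in $t$, so it suffices to treat boundary points $t=N(\pm a\pm ib)$. From $Y\coth Y\le1+Y^2/3$ and $\tanh Y\ge Y-Y^3/3$ we get
$$a\le1-Y^2/3,\qquad b\le Y^2/\sqrt3.\tag{3}$$

Let $X=\max(Y,N^{-1/3})$. In (2), shift each of the intervals $[-\pi,0]$ and $[0,\pi]$ upward by $iX$, keeping the vertical sides. This gives
$$W_{N+1+k}=\int z^k\,d\sigma(z),\qquad\sigma=\sigma_++\sigma_-+\sigma_0,$$
where, with $0<y<X$,
$$\begin{aligned}
d\sigma_+&=\tfrac1\pi\cos(\pi A)\,e^{-(N+1)y+t\sinh y}\,dy&&\text{at } z=e^{-y},\\
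d\sigma_-&=\tfrac1\pi\cos(\pi B)\,e^{-(N+1)y-t\sinh y}\,dy&&\text{at } z=-e^{-y},\\
|d\sigma_0|&=\tfrac1{2\pi}e^{-(N+1)X+Nr\cos(\theta-\theta_0)}\,d\theta&&\text{at } z=e^{-X+i\theta}.
\end{aligned}$$
Here $Nre^{i\theta_0}=\operatorname{Re}t\,\sinh X+i\operatorname{Im}t\,\cosh X$. Consequently
$$\langle H_nf,f\rangle=\int f(z)\overline{f(\bar z)}\,d\sigma .$$

*The circle.* Since $a^2\sinh^2Y+b^2\cosh^2Y=Y^2$, we have
$$r^2=Y^2+(a^2+b^2)(\sinh^2X-\sinh^2Y).$$
If $X=Y$, then $r=X$. If $X=N^{-1/3}\le1$, then $r\le\sinh X\le X+0.18X^3$. In both cases $Nr\le NX+0.18$.

The inequality $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$ gives
$$\frac1{2\pi}\int_{-\pi}^\pi e^{-x(1-\cos\theta)}d\theta\le\sqrt{\frac\pi{8x}}.$$
Therefore
$$\int\frac{|d\sigma_0|}{1-|z|^2}\le\frac{e^{0.18}}{2\sinh X}\sqrt{\frac\pi{8NX}}\le\frac{e^{0.18}}2\sqrt{\frac\pi8}<0.38 .$$

*The segments.* Here $f(z)\overline{f(\bar z)}=|f(z)|^2\ge0$. Since $\cos\pi A$ and $\cos\pi B$ are nonnegative, $\operatorname{Re}\sigma_\pm$ can be negative only where $v:=Nb\sinh y>\pi/2$.

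If $X=N^{-1/3}$, then $v\le1.18/\sqrt3<\pi/2$ by (3), so there is no negative part.

If $X=Y$, then (3) and $y/\sinh y\ge1-y^2/6$ give
$$N(y-a\sinh y)\ge\tfrac16NY^2\sinh y\ge\frac v{2\sqrt3}.\tag{4}$$
We have $e^{-y}/(1-e^{-2y})=1/(2\sinh y)$ and $dy/\sinh y\le dv/v$. So the negative contribution of each segment is at most
$$\frac1{2\pi}\int_{\pi/2}^\infty e^{-v/(2\sqrt3)}\frac{dv}v<0.12 .$$
For the last step, use $\int_x^\infty e^{-v}\,dv/v<e^{-x}\log(1+1/x)$ [9, §6.8]. At $x=\pi/(4\sqrt3)$ this bound is less than $0.75$.

Finally, $1-0.38-2\cdot0.12>\frac13$. ∎

If $D_n(t)=0$, there is a polynomial $p$ as in Lemma 4 with $\kappa=0$. Proposition 5 excludes this for $t\in N\mathcal K$. Since $\mathcal K$ is star-shaped, $D_k(t)\ne0$ for all $k\ge n$.

### 2.3 The recurrence coefficients

Let $G=G_n=(I+H_n)^{-1}$. This operator is symmetric, and $\|G\|\le3$ by Proposition 5. Put $g=G\mathbf e$ and $v_j=(W_{N+j+k})_{k\ge0}$ for $j=0,1,2$.

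From $G=I-GH_n=I-H_n+H_nGH_n$ we obtain
$$g_0=1-W_{N+1}+v_1^TGv_1,\qquad g_1=-W_{N+2}+v_2^TGv_1,\qquad v_0^Tg=W_N-v_0^TGv_1 .$$

Lemma 4 gives $h_n=\pi2^{-N}g_0$. Now apply the lemma to $p_{n-1}$, and note that
$$H_{n-1}=\begin{pmatrix}W_{N-1}&v_0^T\\ v_0&H_n\end{pmatrix}.$$
Eliminating all coordinates but the first gives
$$\pi2^{2-N}/h_{n-1}=1+W_{N-1}-v_0^TGv_0.\tag{5}$$
At zeros of $D_{n-1}$ this holds by continuity. Hence
$$4\beta_n=(1-W_{N+1}+v_1^TGv_1)(1+W_{N-1}-v_0^TGv_0).\tag{6}$$

Next, (1) gives $\alpha_n=-g_0'/g_0=g^TH_n'g/g_0$. We have $2W_m'=W_{m-1}-W_{m+1}$ and $H_ng=\mathbf e-g$. Therefore
$$2(H_n'g)_0=v_0^Tg+g_1,\qquad 2(H_n'g)_j=\delta_{j1}-g_{j-1}+g_{j+1}\quad(j\ge1).$$
In the pairing with $g$, the sums $\sum g_jg_{j+1}$ cancel, and we get
$$2\alpha_n=v_0^Tg+g_1/g_0.\tag{7}$$

Now let $t\in N\partial\mathcal K$. The reflection $x\to-x$ swaps $A$ and $B$, changes the signs of $t$ and $\alpha_n$, and multiplies $W_{N+1+k}$ by $(-1)^k$. So we may assume $\operatorname{Re}t\ge0$. Put $\delta=(NX)^{-1/2}$, so that $\delta\le X$. We claim that
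$$\int|1-z|^k(1-|z|)^{-\ell}\,|d\sigma|\le C\delta X^{k-\ell}\qquad\big(k\in\{0,1\},\ \ell\in\{0,\tfrac12\}\big).\tag{8}$$

- The density of $|\sigma_+|$ is at most $Ce^{-NX^2y/6}$. This follows from (4) if $X=Y$. Otherwise the density is bounded and $NX^2y\le1$. The contribution is $O((NX^2)^{\ell-k-1})$, which suffices because $NX^3\ge1$ and $1+k-\ell\ge\frac12$.
- The density of $|\sigma_-|$ is at most $e^{-Ny}$. The contribution is $O(N^{\ell-1})$, which also suffices.
- On the circle, $r\ge0.6X$, and $|\theta_0|\le CX$ by (3). For $|\theta-\theta_0|\le\pi$, the density is at most $Ce^{-cNX(\theta-\theta_0)^2}$, and $|1-z|\le C(X+|\theta-\theta_0|)$. Integration gives the bound (8).

We have $\|(z^k)_{k\ge0}\|\le(1-|z|)^{-1/2}$, and $|z|\ge e^{-Y_0}$ on the support of $\sigma$. For the indices occurring in (5)–(7), estimate (8) therefore gives
$$W_{N+j}=O(\delta),\qquad W_{N+j}-W_{N+k}=O(\delta X),$$
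$$\|v_j\|=O(\delta X^{-1/2}),\qquad\|v_j-v_k\|=O(\delta X^{1/2}).$$
In particular $\|v_j\|^2=O(\delta)$. Formula (5) with $n+1$ in place of $n$ shows that $1/g_0=1+O(\delta)$. Now (6) and (7) give
$$4\beta_n=1+2W_N'+(v_1-v_0)^TG(v_1+v_0)+O(\delta^2)=1+2W_N'+O(\delta^2),$$
$$2\alpha_n=2W_{N+1}'+(v_2-v_0)^TGv_1+O(\delta^2)=2W_{N+1}'+O(\delta^2).$$

Each of the two errors, say $\mathcal R$, is holomorphic on $N\mathcal K$ and is $O(1/(NX))$ on the boundary. There $X\ge N^{-1/3}$ and $|1-t^2/N^2|\le CX^2$. The maximum principle for $\mathcal R$ and for $(1-t^2/N^2)\mathcal R^2$ gives the first estimate of Theorem 2.

The second estimate follows in the same way, because $W_N'$ and $W_{N+1}'$ are $O(\delta X)=O(N^{-1/2})$ on the boundary. ∎

From now on $A=B=0$, so $D_n$ is even.

## 3. Proof of Theorem 3 and Theorem 1(a)

Substitute $y=t(1+x)$ and pass to the basis of Laguerre polynomials $L_j$. This gives
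$$D_n(t)=\Big(\prod_{j=0}^{n-1}j!^2\Big)t^{-n^2}e^{nt}\det(I-\mathsf M),$$
$$\mathsf M_{jk}=\int_0^\infty L_j(2t+y)L_k(2t+y)e^{-2t-y}\,dy\qquad(0\le j,k<n).$$
The generating function $\sum L_j(y)z^j=(1-z)^{-1}e^{-yz/(1-z)}$ shows that $\mathsf M=\mathsf L\mathsf L^T$, where $\mathsf L$ is multiplication by $e^{-t(1+z)/(1-z)}$ on $\mathbb C[z]/(z^n)$.

Let $(\mathsf Jq)(z)=z^{n-1}q(1/z)$. Since $\mathsf L$ is Toeplitz, $\mathsf L^T=\mathsf{JLJ}$, and so $\mathsf M=(\mathsf{LJ})^2$. We take the $\mu_j$ to be the eigenvalues of $\mathsf{LJ}$.

Let $\mathsf{LJ}q=\mu q$ with $q\ne0$. Put
$$z=\frac{\lambda-t}{\lambda+t},\qquad f(\lambda)=\frac{z^{n-1}q(1/z)}{\lambda+t}.$$
Then $f$ is a nonzero rational function that vanishes at infinity and has its only pole at $-t$. Also $f(-\lambda)=-z^{-n}q(z)/(\lambda+t)$. The eigenvalue equation says that
$$e^{-\lambda}z^{-n}f(\lambda)+\mu f(-\lambda)\tag{9}$$
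is holomorphic at $\lambda=t$.

Let $0<x_0<\operatorname{Re}t$, and let $\|\cdot\|_x$ be the $L^2$ norm on the line $\operatorname{Re}\lambda=x$. The function (9) lies in the Hardy space $H^2(\operatorname{Re}\lambda>x_0)$, while $f(-\lambda)$ lies in $H^2(\operatorname{Re}\lambda<x_0)$. These spaces are orthogonal on their common boundary. Hence
$$|\mu|\,\|f\|_{-x_0}\le\sup_{\operatorname{Re}\lambda=x_0}|e^{-\lambda}z^{-n}|\cdot\|f\|_{x_0}.$$
Moreover $\|f\|_{x_0}<\|f\|_{-x_0}$. This follows from Plancherel's theorem, because $f$ is the Laplace transform of a polynomial times $e^{-tx}$ on $(0,\infty)$.

Write $s=1+\cosh(Y+i\vartheta)$, so that $\chi_1(s)=\sinh Y\cos\vartheta-Y\ge0$. Choose $x_0=n\sinh Y\cos\vartheta$, which lies in $(0,\operatorname{Re}t)$.

In the $\lambda$-plane, $\{|z|<e^{-Y}\}$ is the open disc with centre $t\coth Y$ and radius $|t|/\sinh Y$. Since $|s|=\cosh Y+\cos\vartheta$, this disc is tangent to the line $\operatorname{Re}\lambda=x_0$. Thus $|z|\ge e^{-Y}$ on that line, and
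$$|\mu|<e^{nY-x_0}=e^{-n\chi_1(s)}.$$

On compact subsets of the interior of $\mathcal L$ it follows that $\det(I-\mathsf M)=1+O(e^{-cn})$. The same holds for the determinant belonging to $D_{n+1}(ns)$, since $ns/(n+1)\to s$. Cauchy's estimates and (1) finish the proof of Theorem 3.

Theorems 2 and 3 and the evenness of $D_n$ give Theorem 1(a). ∎

## 4. The elliptic curves

Let $(s,E)$ be regular and put $\Pi=z^2-1-2(z-E)/s$. Then $F=\Pi^2-4(z-E)^2/s^2$, so $u=(\Pi+y)/2$ satisfies
$$u^2-\Pi u+(z-E)^2/s^2=0 .$$
Use the coordinate $\zeta=\int dz/y\in\mathbb C/\Lambda$. Since $2u-\Pi=y=dz/d\zeta$, differentiation shows that $-du/d\zeta$ is the partial $z$-derivative of the left side. That side is quadratic in $z$, so $(du/d\zeta)^2$ is its discriminant:
$$\Big(\frac{du}{d\zeta}\Big)^2=4u\Big(u^2+\Big(1-\frac{2E}s\Big)u+\frac{E^2-1}{s^2}\Big).\tag{10}$$
The function $u$ has exactly one pole on the curve. Hence the nonconstant solutions of (10) are the translates of
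$$\wp(\zeta;\Lambda)-\tfrac13(1-2E/s).$$

Put $\eta_\gamma=\oint_\gamma u\,d\zeta=\frac12\oint_\gamma\Pi\,dz/y$. Differentiating under the integral sign gives
$$d\mathcal J_\gamma=\omega_\gamma\,dE+\eta_\gamma\,ds.\tag{11}$$
For a homology basis with $\operatorname{Im}(\omega_2/\omega_1)>0$, Legendre's relation reads
$$\eta_2\omega_1-\eta_1\omega_2=2\pi i.\tag{12}$$

**Lemma 6.** For each $s\ne0$ there is at most one Boutroux pair $(s,E)$.

*Proof.* We use a length–area argument. Put $V=F/(z^2-1)^2$. For a Boutroux pair, $U=\operatorname{Re}\int s\,y\,dz/(z^2-1)$ is single-valued on the curve minus its two points at infinity. Near those points,
$$U=\pm\operatorname{Re}(sz)+O(\log|z|),\qquad dz/y=\pm\big(z^{-2}+O(z^{-3})\big)dz,$$
with equal signs. Stokes' theorem for $U\,dz/y$ on the part of the curve over $|z|<r$ gives
$$\lim_{r\to\infty}\int_{|z|<r}\frac{\bar V}{|V|}\,\frac{d^2z}{z^2-1}=\frac{\pi s}{\bar s}.$$

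For two Boutroux values $E_1,E_2$ we have $V_1-V_2=4(E_1-E_2)/(s(z^2-1))$. Hence
$$\lim_{r\to\infty}\int_{|z|<r}\Big(\frac{\bar V_1}{|V_1|}-\frac{\bar V_2}{|V_2|}\Big)(V_1-V_2)\,d^2z=0 .$$
The real part of the integrand is $(|V_1|+|V_2|)(1-\cos\arg(V_1/V_2))\ge0$. So the rational function $V_1/V_2$ is positive almost everywhere, hence constant. It equals $1$ at infinity, so $E_1=E_2$. ∎

**Lemma 7.** Let regular pairs converge to a non-regular pair $(s,E)$ with $s\notin\mathbb R$. Then exactly two roots of $F$ merge. They merge at $z_*=2/s$ if $E=\frac1s+\frac s4$, and at $z_*=E$ if $E=\pm1$. Moreover:

(i) $\mathcal J_\gamma\to0$ for the vanishing cycle $\gamma$, a lift of a small fixed circle about $z_*$.

(ii) If the pairs are Boutroux, then $s\in\mathcal Z$.

*Proof.* The assertion about roots is immediate from the formula for $F$. The symmetry $(z,s,E)\to(-z,-s,-E)$ reduces the case $E=-1$ to $E=1$. In the cases $E=\frac1s+\frac s4$ and $E=1$, the differential $s\,y\,dz/(z^2-1)$ tends respectively to
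$$\frac{sz-2}{\sqrt{z^2-1}}\,dz\qquad\text{and}\qquad s\sqrt{1-\frac4{s(z+1)}}\,dz .$$
Each is holomorphic near $z_*$, which proves (i).

The integral of this differential between two roots of $F$ is a period $\mathcal J_\gamma$. Integrate along the segment from the root near $1$, respectively $4/s-1$, to one of the merging roots, indenting the path if necessary. The integrand is $O(|z^2-1|^{-1/2})$, so the part of the path near $z_*$ contributes uniformly little, and we may pass to the limit.

Up to sign, the limits are $2(\xi-\tanh\xi)$ with $\cosh\xi=2/s$, and $2(\sinh\xi-\xi)$ with $\cosh\xi=s-1$. For Boutroux pairs this forces $\chi_0(s)=0$, respectively $\chi_1(s)=0$. ∎

## 5. The differential equation and compactness

Put $\tau=t^{n^2}D_n$ and $E=E_n=\frac1n(\log\tau)'$, and write $s=t/n$. The next lemma is a form of the known Painlevé V equation for $D_n$ [3, 10]. We derive the form we need.

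**Lemma 8.** There is a meromorphic function $T=T_n(t)$ such that
$$\beta_n=\frac{1-T^2}{s^2},\qquad E'=-\frac{T^2}{ns^2},\tag{13}$$
$$T'^2=\Big(E-\frac{T^2}s\Big)^2+T^2-1,\qquad T''=T\Big(1-\frac{2E}s+\frac{2T^2}{s^2}\Big).\tag{14}$$
For $t\neq0$, the poles of $T$ are the zeros of $D_n$, and both are simple.

*Proof.* It suffices to prove the identities for $t>0$. Let $P=p_ne^{-tx/2}$ and $Q=p_{n-1}e^{-tx/2}/h_{n-1}$. Write $f_\pm=f(\pm1)$ and $[f]=f_+-f_-$.

The coefficient of $x^{n-1}$ in $p_n$ is $-\sum_{k<n}\alpha_k=(\log D_n)'$. Integrating $x$-derivatives over $[-1,1]$ and using orthogonality gives
$$[P^2]=-th_n,\qquad[Q^2]=-t/h_{n-1},\qquad[PQ]=n,\qquad[xPQ]=-(\log D_n)'-t\beta_n .$$
Define $nT=P_+Q_--P_-Q_+$. Then
$$n^2T^2=[PQ]^2-[P^2][Q^2]=n^2-t^2\beta_n.$$
With (1), this gives (13), and also $[xPQ]=-n(E-T^2/s)$.

Differentiating the orthogonality relations gives $p_k'=\beta_kp_{k-1}$. Hence
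$$P'=-\tfrac x2P+h_nQ,\qquad Q'=\tfrac x2Q-P/h_{n-1}.$$
It follows that $nT'=-(P_+Q_-+P_-Q_+)$, and therefore
$$n^2T'^2=n^2T^2+[xPQ]^2-[PQ]^2 .$$
This is the first equation in (14).

To get the second, differentiate the first and use $(E-T^2/s)'=-2TT'/s$. We may cancel $T'$, because $T^2=1-s^2\beta_n$ and $\beta_n(0)>0$ show that $T$ is not constant.

Finally, $(\log\tau)''=-T^2/s^2$. So for $t\ne0$ the function $T$ has poles exactly at the zeros of $\tau$, and these poles are simple. At a zero of order $k$, the residue $\kappa$ of $T$ satisfies $\kappa^2=ks^2$. The leading term in (14) gives $\kappa^2=\kappa^4/s^2$, so $k=1$. ∎

We now remove the poles of $E$. For $R\ge1$ let $M=R+|T|^2$, and define
$$\mathcal E_n^R(s)=E+\frac{T'\bar T}{nM}=\frac1n\,\partial_t\log\big(R|\tau|^2+|\tau T|^2\big),\qquad t=ns .$$
This function is smooth for $s\ne0$, because $\tau$ and $\tau T$ are holomorphic there and have no common zero.

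**Lemma 9.** For every $r>1$ there is $R\ge1$ with the following properties. On $1\le|s|\le r$ the functions $\mathcal E_n^R$ and their gradients are bounded uniformly in $n$, and
$$|E|\le2R+4|T|,\qquad|T'|\le8(R+|T|^2),\qquad|\mathcal E_n^R-E|\le8|T|/n.\tag{15}$$

*Proof.* Consider a point with $|s|\ge1$ at which $|\mathcal E_n^R|\le R$ and $T$ is finite. By (14), $|T'|\le|E|+2M$. Since $|T|\le M/2$, we get
$$|E-\mathcal E_n^R|\le|E|/2+2|T|.$$
Thus $|E|\le2R+4|T|\le6\sqrt{RM}\le 6M$, and (15) holds at this point.

From (13) and (14),
$$\partial_{\bar s}\mathcal E_n^R=\frac{R|T'|^2}{M^2},\qquad \partial_s\mathcal E_n^R=\frac{-R^2T^2/s^2+R|T|^2(1-2E/s)-\bar T^2(E^2-1)}{M^2}.$$
These are bounded in modulus by $64R$ and by $R+13R+37R$, respectively. So all directional derivatives are at most $115R$. Also, for $\tilde R\ge R$,
$$|\mathcal E_n^{\tilde R}-\mathcal E_n^R|\le\frac{8|T|\tilde R}{n(\tilde R+|T|^2)}\le\frac{4\sqrt{\tilde R}}n.\tag{16}$$
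The derivative bound and (16) extend across isolated poles by continuity.

Suppose that $R\ge64$ and $|\mathcal E_n^R|\le R/2$ on $1\le|s|\le r_1$. The derivative bound gives $|\mathcal E_n^R|\le R$ on $1\le|s|\le r_1+\frac1{230}$. By (16), on this larger annulus,
$$|\mathcal E_n^{4R}|\le R+8\sqrt R\le\tfrac12(4R).$$
So the hypothesis propagates, and finitely many steps reach any $r$.

It remains to start the induction at $r_1=1$. The unit disc lies in $\mathcal G$, and since $D_n$ is even,
$$E_n(ns)=\frac1s+\int_0^s\beta_n(nx)\,dx.\tag{17}$$
By Theorem 2, (13) and (14), the functions $E$, $T$ and $T'$ are bounded on $|s|=1$, uniformly in $n$. So the hypothesis holds for $R$ large. ∎

By Lemma 9, (16) and a diagonal argument, every sequence of degrees tending to infinity has a subsequence with the following property. On each annulus $1\le|s|\le r$, the functions $\mathcal E_n=\mathcal E_n^{R(r)}$ converge uniformly to one locally Lipschitz function $\mathsf E$, defined on $|s|\ge1$.

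Fix such a subsequence. Theorems 2 and 3, together with (13), (15), (17) and continuity, give
$$\mathsf E=\frac1s+\frac s4\ \text{ on }\mathcal G\cap\{|s|\ge1\},\qquad\mathsf E=\pm1\ \text{ on }\pm\mathcal L.\tag{18}$$

**Lemma 10.** Let $s_n\to s_0$ with $|s_0|>1$. The functions $\zeta\mapsto T_n(ns_n+\zeta)$ form a normal family in the spherical metric, and no limit $T_\infty$ is identically $\infty$. If $(s_0,\mathsf E(s_0))$ is regular, then $T_\infty^2/s_0^2$ is a nonconstant solution of (10) for that pair.

*Proof.* Normality follows from (15) and Marty's theorem. If $T_\infty\equiv\infty$, then $(1/T_n)'\to0$. But (14) and (15) would give
$$\big((1/T_n)'\big)^2=(E_n/T_n^2-1/s)^2+T_n^{-2}-T_n^{-4}\to s_0^{-2},$$
a contradiction.

Away from the poles of $T_\infty$, (15) shows that $E_n(ns_n+\zeta)\to\mathsf E(s_0)$. So $T_\infty$ satisfies both equations (14) with the constant coefficients $(s_0,\mathsf E(s_0))$. The first equation gives (10) for $T_\infty^2/s_0^2$.

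A constant solution of both equations would be a multiple root of
$$T^4/s^2+(1-2E/s)T^2+E^2-1.$$
For a regular pair this polynomial has none. ∎

**Lemma 11 (averaging).** On the open set where $|s|>1$ and $(s,\mathsf E(s))$ is regular, $\mathsf E$ is real-differentiable and
$$\partial_{\bar s}\mathsf E=\frac\pi{\operatorname{Area}(\mathbb C/\Lambda(s,\mathsf E(s)))}.$$
On this set, each $\operatorname{Re}\mathcal J_\gamma(s,\mathsf E(s))$ is locally constant when $\gamma$ is transported continuously.

*Proof.* Fix $s_0$ in the set and a cycle with periods $\omega,\eta$ at $s_0$. We claim that for every sequence $s_n\to s_0$,
$$n\big(\mathcal E_n(s_n+\omega/n)-\mathcal E_n(s_n)\big)\to-\eta.\tag{19}$$

It suffices to prove this along subsequences on which $T_n(ns_n+\cdot)$ converges, say to $T_\infty$. Put
$$Z_n(\zeta)=n\Big(\mathcal E_n\big(s_n+\tfrac{\zeta+\omega}n\big)-\mathcal E_n\big(s_n+\tfrac\zeta n\big)\Big).$$
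If $\zeta$ is not a pole of $T_\infty$, then (13) gives
$$Z_n(\zeta)\to-\int_\zeta^{\zeta+\omega}\frac{T_\infty^2}{s_0^2}+\left[\frac{T_\infty'\bar T_\infty}{R+|T_\infty|^2}\right]_\zeta^{\zeta+\omega},$$
where the path avoids the poles. By Lemma 10, the integral equals $\eta$ and $T_\infty(\cdot+\omega)=\pm T_\infty$. So the bracket vanishes and the limit is $-\eta$. The $Z_n$ are equi-Lipschitz near $0$ by Lemma 9, so also $Z_n(0)\to-\eta$. This proves (19).

Let $\epsilon>0$. By (19), there is a disc $\mathcal U$ about $s_0$ such that
$$\big|n\big(\mathcal E_n(s+\omega/n)-\mathcal E_n(s)\big)+\eta\big|\le\epsilon$$
for all $s\in\mathcal U$ and all large $n$. Sum over consecutive steps of size $\omega/n$ and let $n\to\infty$. For real $h$ with $s,s+h\omega\in\mathcal U$, this gives
$$|\mathsf E(s+h\omega)-\mathsf E(s)+h\eta|\le\epsilon|h| .$$

Apply this to both cycles of a basis. Since $\omega_1,\omega_2$ span $\mathbb C$ over $\mathbb R$, the function $\mathsf E$ is differentiable at $s_0$, with
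$$\omega_j\,\partial_s\mathsf E+\bar\omega_j\,\partial_{\bar s}\mathsf E=-\eta_j\qquad(j=1,2).$$
Solving this system and using (12) gives the formula for $\partial_{\bar s}\mathsf E$.

By (11), the derivative of $\mathcal J_j(s,\mathsf E(s))$ in the direction $\omega_k$ is $\eta_j\omega_k-\omega_j\eta_k$. By (12) this is $0$ or $\pm2\pi i$. So $\operatorname{Re}\mathcal J_j$ has zero differential. ∎

## 6. Proof of Theorem 1(b)–(e)

**Part (b).** Let $\mathcal V$ be the set of $s\in\mathcal O^+$ for which $(s,\mathsf E(s))$ is Boutroux. It is open by Lemma 11. It is also closed in $\mathcal O^+$: a regular limit of Boutroux pairs is Boutroux, and Lemma 7(ii) excludes a non-regular limit.

To show that $\mathcal V$ is nonempty, take a path through $\mathcal O^+$ from a nonreal point of $\partial\mathcal G$ to a nonreal point of $\partial\mathcal L$. By (18), $\mathsf E=\frac1s+\frac s4$ at its start and $\mathsf E=1$ at its end. Let $s_1$ be the first point of the path at which $\mathsf E=\pm1$. Let $s_0$ be the last earlier point at which $\mathsf E=\frac1s+\frac s4$. These points differ, because $\frac1s+\frac s4=\pm1$ only for $s=\pm2$. Between them, $(s,\mathsf E(s))$ is regular.

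Let $\gamma_0$ and $\gamma_1$ be the cycles that vanish at $s_0$ and $s_1$, transported along this subarc. By Lemma 11 and Lemma 7(i),
$$\operatorname{Re}\mathcal J_{\gamma_0}=\operatorname{Re}\mathcal J_{\gamma_1}=0$$
on the whole subarc.

The three nonzero classes in the mod 2 homology of the curve correspond to the three partitions of the four branch points into pairs. A lifted simple loop around two branch points corresponds to the partition containing that pair. The partition for $\gamma_0$ keeps $1$ and $-1$ together, while the partition for $\gamma_1$ separates them. So $\gamma_0$ and $\gamma_1$ are independent mod 2, and therefore span the real homology. Hence the open subarc lies in $\mathcal V$.

Since $\mathcal O^+$ is connected, $\mathcal V=\mathcal O^+$. The same argument applies to $\mathcal O^-$. Together with Lemma 6 and (18), this proves (b) and shows that $\mathsf E=E_*$. The limit does not depend on the subsequence, so the full sequence converges.

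**Part (e).** By Lemma 10 and (13), every subsequence of $\beta_n(ns_n+\cdot)$ has a further subsequence converging to a translate of the stated elliptic function. So the distance from the set of translates tends to zero, in any metric for locally uniform spherical convergence. This is (e).

**Part (d).** By Theorem 2, $\Phi_n\to\operatorname{Re}(s^2)/8$ uniformly on $\mathcal G$, which contains a neighbourhood of the closed unit disc. On $1\le|s|\le r$ put
$$\Psi_n=\Phi_n+\frac1{2n^2}\log\big(R+|T_n(ns)|^2\big).$$
This function is real and smooth, and
$$2\partial_s\Psi_n=\mathcal E_n-\frac1s\to E_*-\frac1s$$
uniformly. Also $\Psi_n-\Phi_n\to0$ on $|s|=1$. So $\Psi_n$ converges uniformly on the annulus to a function $\Phi$ as described in (d).

It remains to show that $\log(R+|T_n(ns)|^2)$ is bounded in $L^1_{\rm loc}$ on the open annulus. By Fubini's theorem, it suffices to bound
$$\int_{|\zeta|<1}\log\big(R+|T_n(ns+\zeta)|^2\big)\,d^2\zeta$$
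uniformly for large $n$ and for $s$ in a compact set.

If this failed, we could choose degrees and points $s_n\to s_0$ along which the integral tends to infinity and $T_n(ns_n+\cdot)\to T_\infty\not\equiv\infty$. Near a point where $T_\infty$ is finite, the integrands are bounded. Near a pole, the functions $1/T_n$ are holomorphic and converge to a function that is not identically zero. So $\log|1/T_n|$ is bounded in $L^1$ there. Covering the closed unit disc by finitely many such neighbourhoods gives a contradiction.

**Part (c).** The zeros are simple by Lemma 8. Their normalized counting measure is $\Delta\Phi_n/2\pi$. By (d) it converges to $\Delta\Phi/2\pi$ in the sense of distributions, and hence vaguely, since the measures are positive.

Now $\Delta\Phi=2\partial_{\bar s}(E_*-\frac1s)$. The function $E_*-\frac1s$ is locally Lipschitz, so its distributional derivative equals its almost everywhere derivative. This derivative vanishes in the interior of $\mathcal Z$. By Lemma 11 it equals $\pi/\operatorname{Area}(\mathbb C/\Lambda_s)$ on $\mathcal O$. Since $\partial\mathcal Z$ has measure zero, (c) follows. ∎
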